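\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Ben}{\mathsf{Ben}}
\newcommand{\One}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{mechanism}{Mechanism}

\title{Approximately optimal dynamic auctions with ex-post IR\\
under matroid constraints across stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known approximations to optimal dynamic auctions with ex-post individual
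rationality assume that buyers add up their values over time and that one sale
never rules out a later one. We remove both assumptions. Any number of buyers
learn independent values, one per stage. Sales and valuations are governed by
matroids that may span the whole horizon, such as limited inventory, unit demand
and frequency caps.

When each potential sale lies in at most $\ell$ matroids, we compute in
polynomial time a mechanism that earns an $\Omega(1/\ell)$ fraction of the
optimal revenue. It is exactly incentive compatible, pays no subsidies, and
charges a truthful buyer only when he is served and never more than his value.
The proof determines the optimal revenue up to a factor $O(\ell)$ by an explicit
formula. The dependence on $\ell$ is optimal for efficient mechanisms unless
$\mathrm{NP}\subseteq\mathrm{BPP}$. Randomization is also necessary:
deterministic mechanisms lose an unbounded factor with one buyer, one unit of
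stock and i.i.d.\ values.
\end{abstract}

\section{Introduction}

A seller who meets the same buyers repeatedly can earn far more by linking her
auctions than by running them separately. This remains true when no buyer may
ever end up with negative utility, a requirement called \emph{ex-post individual
rationality} \cite{PPPR16}. For values that are independent over time, simple
mechanisms earn a constant fraction of the optimal revenue
\cite{ADH16,MPTZ16,MPTZ20}.

In these results each stage brings a fresh item, and buyers are additive across
stages. Many markets are different. An airline sells one stock of seats over many
days, an advertiser caps the impressions he wants per week, and a traveller needs
only one of the rooms offered to him. When buyers know all their values at the
start, such matroid constraints are well understood, and posted prices or two-part
tariffs are approximately optimal \cite{CHMS10,KW12,CM16}. When buyers learn their
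values over time, we know of no efficient constant-factor approximation, either
for many buyers sharing an inventory or for one buyer with a general matroid. Two
obstacles stand in the way.

\medskip\noindent{\bf Purchases destroy future rent.}
A buyer who purchases today may give up the chance to purchase tomorrow. With
heavy-tailed values, that chance can be worth far more than the optimal revenue.
He then turns down prices that would be nearly optimal in the static problem, and
the seller cannot afford to compensate him in money.

\medskip\noindent{\bf Promises may become impossible to keep.}
The mechanisms for additive buyers collect a buyer's surplus now and return it as
expected utility from later items. Under supply constraints, those items can be
blocked by other buyers' purchases or by his own. The repayment must nevertheless
be exact. If it is too small, he underbids. If it is too large, he overbids and
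may finish with negative utility.

\medskip
We overcome both obstacles for arbitrary matroids. Let $\ell$ be the largest
number of matroids that involve a single potential sale. For instance, $\ell=3$
covers one item per stage, a global inventory, and a matroid valuation for each
buyer, all at once.

Theorem~\ref{thm:upper} bounds the optimal revenue in terms of arbitrary threshold
prices. The main term is a sum over potential sales of the buyer's surplus,
truncated at the rent that he expects from later stages. Lemma~\ref{lem:prices}
finds suitable thresholds with one linear program.

Theorem~\ref{thm:main}, our main result, gives a polynomial-time
$O(\ell)$-approximation. The mechanism keeps accounts for each buyer that are
denominated in \emph{probabilities of being offered later items}. Each account is
valued with a martingale forecast of whether those items will be available. The
coin that decides a sale is tossed after the report. If the sale does not take
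place, an account is adjusted so as to cancel, in expectation, both the rent that
the sale would have destroyed and the surplus that it would have collected.

Theorem~\ref{thm:det} shows that deterministic mechanisms admit no constant
approximation. In contrast, they lose at most a factor $4$ for a static
unit-demand buyer with independent values \cite{CMS15}, and at most a factor $5$
for a dynamic additive buyer with one item per stage \cite{MPTZ16}.
Observation~\ref{obs:hard} shows that the order of our ratio is optimal for
efficient mechanisms.

The closest earlier work concerns additive buyers. For one buyer, Ashlagi,
Daskalakis and Haghpanah \cite{ADH16} give a $2$-approximation, Mirrokni, Paes
Leme, Tang and Zuo \cite{MPTZ16} give a $3$-approximation by bank account
mechanisms, and both papers give an FPTAS. We use the exchange of present surplus
for an equal amount of expected future utility that appears in these papers and in
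an example of \cite{PPPR16}. There is also an FPTAS for a constant number of
buyers \cite{MPTZ19}, and a $5$-approximation for any number that needs no
knowledge of future distributions \cite{MPTZ20}. Deng, Mirrokni and Zuo
\cite{DMZ21} show how to compress histories under general constraints on outcomes,
and they obtain a constant approximation under budgets. With matroids, however,
the residual constraint itself can take exponentially many values. The optimal
mechanisms of \cite{KLN13,PST14} allow richer dynamics, but they require
participation only in expectation.

Several of our tools are borrowed. Theorem~\ref{thm:upper} refines a bound of Liu
and Psomas \cite{LP18} by replacing a fixed stage with a stopping time. We treat
buyers separately through an ex-ante relaxation, as in \cite{Ala14}, and we ensure
feasibility with the contention resolution scheme of Feldman, Svensson and
Zenklusen \cite{FSZ16}. Transfers that reflect a report's effect on expected
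continuation payoffs are central to efficient dynamic mechanisms \cite{BV10,AS13}.
Here such transfers have to be made in goods, whose availability they themselves
affect.

\section{Setting}\label{sec:setting}

A seller faces $n$ buyers over $T$ stages. There is a set $\cE$ of $N$ potential
sales, called \emph{elements}. Each element belongs to one buyer and one stage,
and a buyer has at most one element per stage. An element can be selected only in
its own stage, and the decision is final. We write $\cE_i$ for the elements of
buyer $i$, and $f\succ e$ when $f$ and $e$ have the same owner and $f$ comes later.

The owner of $e$ privately learns its value $v_e\ge0$ at the start of its stage.
All values are independent. Their distributions are public, have finite supports,
and are listed explicitly.

We are also given loopless matroids on subsets of $\cE$, through independence
oracles. Each element lies in at most $\ell\ge1$ of the ground sets. A matroid is
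of one of two kinds.
\begin{itemize}
\item A \emph{supply} matroid restricts the set that the seller may select.
\item A \emph{demand} matroid has its ground set inside some $\cE_i$. Buyer $i$
values a bundle at the largest total value of a subset that is independent in all
his demand matroids.
\end{itemize}
A set is \emph{feasible} if it is independent in the matroids of both kinds, after
restriction to their ground sets. Let $\cP\subseteq[0,1]^{\cE}$ be the
intersection of the corresponding matroid polytopes. A buyer's utility is his
value for his final bundle minus his total payment.

\subsection{Dynamic mechanisms}

In each stage of a direct mechanism, the buyers report values from the supports.
The seller then selects elements and collects payments, possibly at random.

A mechanism is \emph{Bayesian incentive compatible} (BIC) if no reporting strategy
improves on truth-telling in expectation when the other buyers are truthful. It is
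\emph{ex-post individually rational} (IR) if, under truth-telling, every buyer's
total utility is always non-negative. Let $\OPT$ be the supremum of the expected
revenue over BIC and IR mechanisms. These mechanisms may pay subsidies, conceal
information, and give a buyer more than he can use.

Our mechanism has two stronger properties.

\begin{definition}
A mechanism is \emph{periodic ex-post IC} if the following holds after every
history, with all past reports and coins public, and for all current reports of
the other buyers. Reporting truthfully from now on maximizes a buyer's expected
utility, provided that the others are truthful in later stages.

It is \emph{stage-wise IR} if a truthful buyer pays an amount in $[0,v_e]$ when
his element $e$ is selected, and pays nothing otherwise.
\end{definition}

If a mechanism selects only feasible sets, each buyer's value is additive on his
bundle. Stage-wise IR then implies IR.

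The next example adapts one from \cite{PPPR16}. It shows how a coin tossed after
the report lets one unit of stock serve both as the good sold and as the means of
repayment.

\begin{example}\label{ex:two}
There are one buyer, two stages and one unit of stock. Let $D_m$ take the value
$2^k$ with probability $2^{-k}$ for $k=1,\dots,m$, and the value $0$ otherwise. Its
mean is $m$, and every posted price earns less than $2$. Let $v_1\sim D_m$ and
$v_2\sim D_{2^m}$.

After the report $\hat v_1$, toss a fair coin. On heads, sell the unit at price
$\hat v_1$. On tails, give it away in stage $2$ with probability $\hat v_1/2^m$.
Every report yields expected utility $\frac12(v_1-\hat v_1)+\frac12\hat
v_1=v_1/2$. The mechanism is therefore BIC and IR, and it earns $m/2$.
\end{example}

\section{An upper bound on the optimal revenue}\label{sec:upper}

Given thresholds $\tau\in\mathbb{R}_+^{\cE}$, define
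\[
d_e=(v_e-\tau_e)^+,\qquad r_e=\E[d_e],\qquad R_e=\sum_{f\succ e}r_f,\qquad
c_e=\E[\min\{d_e,R_e\}].
\]
We call $d_e$ the \emph{surplus} and $r_e$ the \emph{rent} of $e$. Also let
$\mu_e=\max_{z\ge\tau_e}(z-\tau_e)\Pr[v_e\ge z]$.

\begin{theorem}\label{thm:upper}
For every $\tau\ge0$,
\[
\OPT\le\max_{y\in\cP}\tau\cdot y+\sum_{e\in\cE}(\mu_e+c_e).
\]
\end{theorem}

Fix a BIC and IR mechanism and let all buyers be truthful. Let $u_i$ be the
realized utility of buyer $i$. Let $Y_e$ indicate that $e$ lies in the subset that
attains its owner's value for his bundle, with ties broken by a fixed rule. Let
$\sigma_i$ be the first $e\in\cE_i$ with $d_e>R_e$, if there is one. At that
element, the single-stage bound of Myerson \cite{Mye81} applies.

\begin{lemma}\label{lem:one}
For every $e\in\cE_i$, we have
$\E\big[\One[\sigma_i=e]\,((v_e-\tau_e)Y_e-u_i)\big]\le\mu_e$.
\end{lemma}

The proofs of all lemmas are in Appendix~\ref{app}.

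\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The vector $Y$ describes a feasible set, so $\E[Y]\in\cP$. Revenue is welfare
minus utility, and hence equals
\[
\tau\cdot\E[Y]+\sum_i\E[\Pi_i],\qquad\text{where }
\Pi_i=\sum_{e\in\cE_i}(v_e-\tau_e)Y_e-u_i.
\]
Fix $i$ and write $\sigma=\sigma_i$. If $\sigma$ does not exist, then $u_i\ge0$
gives $\Pi_i\le\sum_{e\in\cE_i}d_e=\sum_{e\in\cE_i}\min\{d_e,R_e\}$. Otherwise,
\[
\Pi_i\le\sum_{e\prec\sigma}\min\{d_e,R_e\}+\sum_{e\succ\sigma}d_e
+\big((v_\sigma-\tau_\sigma)Y_\sigma-u_i\big).
\]
Given the buyer's values up to $\sigma$, the second sum has mean
$R_\sigma=\min\{d_\sigma,R_\sigma\}$. Taking expectations and applying
Lemma~\ref{lem:one} gives $\E[\Pi_i]\le\sum_{e\in\cE_i}(c_e+\mu_e)$.
\end{proof}

\begin{definition}
An \emph{admissible rule} is a pair $(\tau,q)$ with $\tau\ge0$,
$q\in\frac1{8\ell}\cP$, and $\Pr[v_e>\tau_e]\le q_e\le\Pr[v_e\ge\tau_e]$ for all
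$e$. Its \emph{benchmark} is
\[
\Ben(\tau,q)=\sum_{e\in\cE}(\tau_eq_e+c_e).
\]
\end{definition}

\begin{lemma}\label{lem:prices}
An admissible rule with $\OPT\le(8\ell+1)\Ben(\tau,q)$ can be computed in
polynomial time.
\end{lemma}

\section{Approximation of the optimal mechanism}\label{sec:mech}

Fix an admissible rule $(\tau,q)$. We construct a mechanism that earns a constant
fraction of its benchmark.

A report $\hat v_e$ determines an \emph{activity bit} $a_e$, which is $1$ if $\hat
v_e>\tau_e$ and $0$ if $\hat v_e<\tau_e$. If $\hat v_e=\tau_e$, an independent coin
decides, with its bias chosen so that $\Pr[a_e=1]=q_e$ under truth-telling. Write
$\hat d_e=(\hat v_e-\tau_e)^+$. Let $A$ denote a random set that contains each $e$
independently with probability $q_e$.

\subsection{Forecasting availability}

The first lemma is the scheme of \cite{FSZ16}, in the form that we need.

\begin{lemma}\label{lem:ocrs}
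There are non-increasing functions $Z_e:2^{\cE\setminus\{e\}}\to\{0,1\}$ such that
\begin{enumerate}
\item[(a)] if $e_1,\dots,e_k$ are distinct and $Z_{e_j}(\{e_1,\dots,e_{j-1}\})=1$
for all $j$, then $\{e_1,\dots,e_k\}$ is feasible;
\item[(b)] $\Pr[Z_e(A\setminus\{e\})=1]\ge6/7$ for all $e$.
\end{enumerate}
\end{lemma}

Each buyer $i$ has his own ordering of all of $\cE$. It lists the elements by
stage, with his own element last within its stage. A \emph{transcript} of buyer
$i$ assigns a bit to each element of an initial segment of this ordering. We write
$h0$ and $h1$ for the two one-step extensions of a transcript $h$.

\begin{lemma}\label{lem:forecast}
For every $f\in\cE_i$ there is a \emph{forecast} $M_f(h)\in[0,1]$, defined on the
transcripts of $i$ that end before $f$, with the following properties. In (F1) and
(F2), $e\ne f$ is the element that follows $h$.
\begin{enumerate}
\item[(F1)] $M_f(h)=q_eM_f(h1)+(1-q_e)M_f(h0)$.
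\item[(F2)] $M_f(h1)\le M_f(h0)$.
\item[(F3)] If $f$ is the element that follows $h$, then $M_f(h)\le Z_f(X)$, where
$X$ is the set of elements with bit $1$ in $h$.
\item[(F4)] $M_f(\emptyset)\ge5/6$.
\end{enumerate}
In time polynomial in the input size and $\log(1/\gamma)$, one can construct
functions $Z$ and $M$ that can be evaluated exactly in polynomial time, and that
satisfy Lemma~\ref{lem:ocrs} and (F1)--(F4) with probability at least $1-\gamma$.
\end{lemma}

The conditional probability that $f$ passes its test $Z_f$ would be a valid
forecast, but it may be hard to compute. The lemma replaces it by an \emph{exact}
martingale built from samples. Sampling error therefore does not enter the
incentive constraints.

\subsection{Accounts in kind}

We divide each buyer's elements into blocks. The rent of each block is large
enough to repay the buyer for what happens in the block before it.

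\begin{lemma}\label{lem:blocks}
Each non-empty $\cE_i$ can be split efficiently into consecutive blocks
$B_1,\dots,B_J$ with the following properties. We have $R_e=0$ for $e\in B_J$. For
$j<J$, the quantity $S_j=\sum_{f\in B_{j+1}}r_f$ is positive, and
\[
R_e\le4S_j\quad(e\in B_j),\qquad
\sum_{e\in B_j}\E[\min\{d_e,R_e\}^2]\le24S_j^2.
\]
\end{lemma}

Each block $B_j$ has an \emph{account} $w_j\in[0,1]$, initially $1/2$. At
transcript $h$, the mechanism \emph{promises} the buyer a future expected utility
of
\[
\Phi(h,\mathbf w)=\sum_j w_j\sum_{f\in B_j\text{ not covered by }h}r_fM_f(h).
\]

Suppose that the element following $h$ is the buyer's own element $e\in B_j$. To
lighten notation, drop the index $e$ from $\tau,q,d,\hat d,r,R,c,a$, and write
$M=M_e(h)$, $w=w_j$, $w'=w_{j+1}$ and $S=S_j$. Define
\[
V^0=\Phi(h0,\mathbf w),\qquad V^1=\Phi(h1,\mathbf w),\qquad
\Delta=V^0-V^1,\qquad \bar V=V^0-q\Delta.
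\]
Thus $\Delta$ is the promised rent that a purchase would destroy. By (F2) we have
$0\le\Delta\le R$, and by (F1),
\begin{equation}\label{eq:promise}
\Phi(h,\mathbf w)=wMr+\bar V.
\end{equation}
Let $\lambda=\frac1S\sum_{f\in B_{j+1}}r_fM_f(h)\in[0,1]$ be the forecast
availability of the next block. In the last block, put $\lambda=1$ and $w'=1/2$.
With $g(s)=4s(1-s)$, define
\begin{equation}\label{eq:modes}
x=\frac{M\lambda\,g(w)\,g(w')}{132},\qquad
\pi=\frac{wMr-x(r-c)}{q\Delta+\E[(d-\Delta)^+]},\qquad p=1-x-\pi,
\end{equation}
where $\pi=0$ if $r=0$. None of these quantities depends on the buyer's current
report. The report enters through
\[
\xi=a\,(\Delta+\min\{\hat d,R\}),
\]
whose mean under truth-telling is $\bar\xi=q\Delta+c$.

\begin{framed}
\begin{mechanism}\label{mech}
In each stage, collect the reports and compute the activity bits. Extend every
buyer's transcript by the activity bits of the \emph{other} buyers' elements in
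this stage. Then, for each buyer with an element $e$ in this stage, draw one of
three modes independently.
\begin{itemize}
\item \textbf{Sale}, with probability $x$. If $a=1$, select $e$ and charge
$\tau+\min\{\hat d,R\}$. Append $a$ to his transcript.
\item \textbf{Option}, with probability $\pi$. Let $o=\One[\hat d>\Delta]$. If
$o=1$, select $e$ and charge $\tau$. Append $o$ to his transcript.
\item \textbf{Adjustment}, with probability $p$. Select nothing and charge
nothing. Append a fresh $\mathrm{Bernoulli}(q)$ bit to his transcript. If $x>0$ and
$j<J$, add
\[
\delta=\frac{x\,(\xi-\bar\xi)}{p\,\lambda S}
\]
to $w_{j+1}$. Then round $w_{j+1}$ to an adjacent multiple of $1/(16N)$, at random
and without bias.
\end{itemize}
\end{mechanism}
\end{framed}

Sales collect revenue, and adjustments cancel the distortion that sales would
cause. Options deliver the rest of the promise. They need no adjustment, because
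the buyer himself bears the loss $\Delta$ when he exercises one. The rounding
serves only to keep the numbers short.

\begin{lemma}\label{lem:valid}
For all reports, we have $0\le\pi\le w$ and $p\ge\frac{32}{33}(1-w)$, all accounts
stay in $[0,1]$, and the selected set is feasible. The mechanism is stage-wise IR.
\end{lemma}

\begin{theorem}\label{thm:ic}
Mechanism~\ref{mech} is periodic ex-post IC.
\end{theorem}

\begin{proof}
Fix a buyer. By Lemma~\ref{lem:valid}, his value is additive on the elements that
he receives. We may assume that he sees the others' bits in each stage before he
reports, since a strategy that is optimal with this information and does not use
it is also optimal without it.

We show by backward induction along his ordering that his maximum expected further
utility is $\Phi(h,\mathbf w)$, and that truth-telling attains it. At the end of
the ordering both quantities are zero.

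If the next element $e$ belongs to another buyer, who is truthful, its bit is an
independent $\mathrm{Bernoulli}(q_e)$ variable. The accounts do not change, so (F1)
gives the claim.

Now let the next element be his own, with true value $v$. Fix his report and the
tie-breaking coin. By induction, his best expected payoffs in the three modes are
\[
a(v-\tau)-\xi+V^0,\qquad o(v-\tau-\Delta)+V^0,\qquad \bar V+\delta\lambda S.
\]
The third expression uses (F1) and the fact that the appended bit and the unbiased
rounding are independent. Its last term is absent when no update is made.

Weighted by $p$, that last term equals $x(\xi-\bar\xi)$. This also holds when no
update is made, since then $x=0$ or $\xi=\bar\xi=0$. So $\xi$ cancels when we
average over the modes. Using $V^0=\bar V+q\Delta$, his expected payoff is
\begin{equation}\label{eq:payoff}
\bar V+x\big(a(v-\tau)-c\big)+\pi\big(o(v-\tau-\Delta)+q\Delta\big).
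\end{equation}
The truthful report maximizes both terms that depend on the report, making
$a(v-\tau)=d$ and $o(v-\tau-\Delta)=(d-\Delta)^+$. This holds for every $h$, and so
for all current reports of the other buyers. Averaging \eqref{eq:payoff} over $v$
gives
\[
\bar V+x(r-c)+\pi\big(\E[(d-\Delta)^+]+q\Delta\big)=\bar V+wMr,
\]
by the choice of $\pi$. By \eqref{eq:promise}, this is $\Phi(h,\mathbf w)$.
\end{proof}

\subsection{The revenue guarantee}

Sales slow down when a forecast falls or an account approaches $0$ or $1$. The
next lemma shows that, on average, neither happens to a large extent. Its bounds do
not deteriorate with $T$, because each account changes during only one block.

\begin{lemma}\label{lem:stable}
Under truth-telling, at every point of a buyer's ordering, $\E[M_f(h)]\ge5/6$ for
each of his remaining elements $f$, and $\E[(w_j-\frac12)^2]\le1/48$ for each of his
accounts.
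\end{lemma}

\begin{theorem}\label{thm:rev}
For every admissible rule, Mechanism~\ref{mech} earns at least $\Ben(\tau,q)/264$.
\end{theorem}

\begin{proof}
Fix an element $e$. By Lemma~\ref{lem:stable}, $M$ and $\lambda$ have means at
least $5/6$. Since $g(s)=1-4(s-\frac12)^2$, the factors $g(w)$ and $g(w')$ have means
at least $11/12$. A product of numbers in $[0,1]$ is at least $1$ minus the sum of
their distances from $1$. Hence
\[
\E[x]\ge\frac1{132}\Big(1-\frac16-\frac16-\frac1{12}-\frac1{12}\Big)=\frac1{264}.
\]
The mode is independent of $v_e$ and its tie-breaking coin, so the expected payment
in a sale is $\tau_eq_e+c_e$. All other payments are non-negative. Summing over $e$
completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
There is a randomized algorithm, running in time polynomial in the input size and
$\log(1/\gamma)$, that with probability at least $1-\gamma$ outputs a mechanism with
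the following properties. It selects only feasible sets, is periodic ex-post IC and
stage-wise IR, runs in expected polynomial time, and has expected revenue at least
\[
\frac{\OPT}{264\,(8\ell+1)}.
\]
Moreover, if $\Ben^*$ is the supremum of the benchmarks of admissible rules, then
\[
\Ben^*/264\le\OPT\le(8\ell+1)\Ben^*.
\]
\end{theorem}

\begin{proof}
Take the rule from Lemma~\ref{lem:prices} and the forecasts from
Lemma~\ref{lem:forecast}, and run Mechanism~\ref{mech}. All claims other than the
running time follow from Lemmas~\ref{lem:prices} and~\ref{lem:valid} and
Theorems~\ref{thm:ic} and~\ref{thm:rev}.

The accounts lie on a fixed grid, the forecasts are rationals of polynomial length,
and each expectation in \eqref{eq:modes} is over one explicitly listed distribution.
So every probability can be computed exactly in polynomial time and sampled exactly
in expected polynomial time.
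\end{proof}

\section{Limits on approximation}\label{sec:limits}

Call a mechanism \emph{deterministic} if its selections and payments are functions
of the reports. This includes every sequence of posted prices.

\begin{theorem}\label{thm:det}
Consider one buyer and a seller with one unit of stock. In each of the following
instances, every deterministic BIC and IR mechanism earns at most $4$.
\begin{enumerate}
\item[(i)] For every $m$, an instance with two stages and $\OPT\ge m/2$.
\item[(ii)] For every $T\ge8$, an instance with $T$ i.i.d.\ stages and
$\OPT\ge T/2112$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a deterministic BIC and IR mechanism, and a history $h$ of values after which
the unit is unsold. Current types can imitate one another. So all types that
receive the unit now have the same expected total payment $\kappa(h)$, and all other
types have the same expected total utility $G(h)\ge0$. Put $G(h)=0$ if there are no
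such other types.

If some type receives the unit, let $\theta(h)$ be the least one. BIC and IR give
$\kappa(h)\le\theta(h)-G(h)$, and the types that receive the unit are exactly those
at least $\theta(h)$. Paths with no sale yield no positive revenue, by IR. So the
revenue is at most
\begin{equation}\label{eq:det}
\sum_h\Pr[h]\cdot\Pr[v\ge\theta(h)]\cdot\kappa(h),
\end{equation}
where the sum is over the histories at which $\theta(h)$ is defined, and $v$ is the
value in the stage following $h$.

For (i), use Example~\ref{ex:two}. Each stage contributes at most $2$ to
\eqref{eq:det}.

For (ii), let $v=T$ with probability $1/(2T)$, let $v=2^kT$ with probability
$2^{-k}/T^2$ for $k=1,\dots,2T^2$, and let $v=0$ otherwise. Then $\Pr[v\ge T]\le1/T$
and $\E[(v-T)^+]\ge T$. The rule with $\tau_e=T$ and $q_e=1/(8T)$ is admissible for
$\ell=1$ and has benchmark at least $T/8$. So Theorem~\ref{thm:rev} gives
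$\OPT\ge T/2112$.

In \eqref{eq:det}, histories with $\theta(h)>T$ contribute at most $2/T$ per stage,
and so at most $2$ in total. Call $h$ \emph{low} if $\theta(h)\le T$, and
\emph{profitable} if it is low and $\kappa(h)>0$. A profitable history has
$\theta(h)=T$ and $G(h)<T$.

Each low history that is reached gives the buyer expected utility at least
$\E[(v-T)^+]\ge T$ from a sale there. All other paths give him non-negative
utility. Hence, after a profitable history at which no sale occurs, the expected
number of further low histories is below $1$. The expected total number of
profitable histories is therefore at most $2$, and each contributes at most
$T\Pr[v\ge T]\le1$.
\end{proof}

\begin{observation}\label{obs:hard}
Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, for all large $\ell$, no mechanism that
can be constructed and run in polynomial time is IR and guarantees $13\,\OPT/\ell$.
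\end{observation}

\begin{proof}
Lee, Svensson and Thiery \cite{LST24} show that, unless
$\mathrm{NP}\subseteq\mathrm{BPP}$, $\ell$-dimensional matching cannot be
approximated within $\ell/(12+\epsilon)$ in polynomial time, for any fixed
$\epsilon>0$ and all large $\ell$. Given an instance, create one buyer, one stage
with value $1$ for each hyperedge, and $\ell$ partition matroids as supply
constraints. Then $\OPT$ is the size of a maximum matching. An IR mechanism selects
a matching whose size is at least its revenue. Running it polynomially many times
and keeping the largest matching would contradict the cited result.
\end{proof}

We have not optimized the constant in Theorem~\ref{thm:main}, and we leave two
extensions open. One is to let a buyer learn several values in the same stage. The
other is to keep truth-telling optimal against arbitrary \emph{future} reports of
the other buyers, as is possible without constraints across stages \cite{MPTZ20}.

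\appendix
\section{Omitted proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:one}}

Condition on the values of buyer $i$ before $e$, and suppose that none of them
triggers $\sigma_i$. Let $v^1<\dots<v^k$ be the support points of $v_e$ above
$\tau_e+R_e$. These are exactly the values for which $\sigma_i=e$. Let $\alpha_s$ and
$G_s$ be the conditional expectations of $Y_e$ and $u_i$ given $v_e=v^s$.

A buyer with value $v^m$ can report $v^s$, continue truthfully, and use the subset
that type $v^s$ would use. So BIC gives
\[
G_m\ge G_s+(v^m-v^s)\alpha_s\qquad\text{for all }s,m.
\]
Hence $\alpha_1\le\dots\le\alpha_k\le1$. Put $\alpha_0=0$. Since $G_1\ge0$,
\[
G_m\ge\sum_{s<m}(v^{s+1}-v^s)\alpha_s=\sum_{s\le m}(\alpha_s-\alpha_{s-1})(v^m-v^s).
\]
It follows that
\[
\sum_m\Pr[v_e=v^m]\big((v^m-\tau_e)\alpha_m-G_m\big)
\le\sum_s(\alpha_s-\alpha_{s-1})(v^s-\tau_e)\Pr[v_e\ge v^s]\le\mu_e.
\]
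Averaging over the earlier values proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:prices}}

Consider the linear program
\[
\max\ \sum_{e,v}v\,z_{e,v}\quad\text{subject to}\quad
0\le z_{e,v}\le\Pr[v_e=v],\quad \sum_vz_{e,v}\le y_e,\quad y\in\tfrac1{8\ell}\cP.
\]
Matroid polytopes admit polynomial-time separation. So an optimal solution $(z,y)$,
and optimal multipliers $\tau_e\ge0$ for the constraints $\sum_vz_{e,v}\le y_e$, can
be found in polynomial time \cite{GLS88}. Put $q_e=\sum_vz_{e,v}$.

The pair $(z,y)$ maximizes $\sum_{e,v}(v-\tau_e)z_{e,v}+\tau\cdot y$ under the
remaining constraints. Thus $z_{e,v}$ is at its upper bound for $v>\tau_e$ and is zero
for $v<\tau_e$. Since $q\le y$ and $\cP$ is downward closed, $(\tau,q)$ is admissible.
Also, $y$ maximizes $\tau\cdot y$ over $\frac1{8\ell}\cP$, and $\tau\cdot q=\tau\cdot y$
by complementary slackness. Theorem~\ref{thm:upper} now gives
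\[
\OPT\le8\ell\,\tau\cdot q+\sum_ec_e+\sum_e\mu_e\le8\ell\,\Ben(\tau,q)+\sum_e\mu_e.
\]

Define a second rule $(\tau',q')$. If $\mu_e>0$, let $\tau'_e>\tau_e$ attain $\mu_e$,
and put $q'_e=\Pr[v_e\ge\tau'_e]\le q_e$. Otherwise keep $\tau_e$ and $q_e$. This rule
is admissible, and $\Ben(\tau',q')\ge\tau'\cdot q'\ge\sum_e\mu_e$. Output whichever of
the two rules has the larger benchmark. \qed

\subsection{Proof of Lemma~\ref{lem:ocrs}}

We follow the chain construction of \cite{FSZ16}, and we allow estimated
probabilities so that the proof is algorithmic. Let $\eta=1/(120\ell)$ and
$b=15\eta=1/(8\ell)$.

For a matroid with ground set $U_0$, we build a chain $U_0\supsetneq
U_1\supsetneq\dots\supsetneq\emptyset$. Given $U_j\neq\emptyset$, put $A_j=A\cap U_j$
and start with $C=\emptyset$. While some $e\in U_j\setminus C$ has an estimate of
\[
\Pr\big[e\in\spn((A_j\setminus\{e\})\cup C)\big]
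\]
above $16\eta$, add it to $C$. Then set $U_{j+1}=C$.

There are at most $\ell N\cdot N4^N$ such probabilities, over all matroids and all
choices of $e$, $C$ and $U_j$. By Hoeffding's inequality, one pool of polynomially many
samples of $A$ estimates all of them within $\eta$, with probability at least
$1-\gamma/2$. Assume that this happens.

We claim that $U_{j+1}\ne U_j$. Adding an element of $\spn(C)$ to $C$ changes neither
$\rank(C)$ nor $\E[\rank(A_j\cup C)]$. Any other addition raises the first quantity by
$1$, and raises the second by $\Pr[e\notin\spn(A_j\cup C)]<1-b$. Also,
$\E[\rank(A_j)]\le\sum_{e\in U_j}q_e\le b\rank(U_j)$. If $C$ reached $U_j$, whose rank is
positive, we would get
\[
\rank(U_j)=\E[\rank(A_j\cup C)]<b\rank(U_j)+(1-b)\rank(U_j),
\]
a contradiction.

Say that $e\in U_j\setminus U_{j+1}$ \emph{passes} on $X$ if $e\notin\spn((X\cap
U_j)\cup U_{j+1})$. Let $Z_e(X)=1$ if $e$ passes on $X$ in every matroid that contains
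it. This function is non-increasing. On $A\setminus\{e\}$, each test fails with
probability at most $17\eta<1/(7\ell)$, which proves (b).

For a sequence as in (a), its elements in $U_j\setminus U_{j+1}$ are independent in the
contraction by $U_{j+1}$. By downward induction on $j$, its elements in $U_j$ are
independent. Taking $j=0$ proves (a). \qed

\subsection{Proof of Lemma~\ref{lem:forecast}}

Construct $Z$ as above, and fix $f\in\cE_i$. For a transcript $h$ that ends before $f$,
let $k(h)$ be the number of elements before $f$ that $h$ does not cover. Complete $h$ on
these elements according to $A$, and let $Q(h)$ be the probability that $Z_f$ equals $1$
on the resulting set. Then $Q$ satisfies (F1). Also $Q(\emptyset)\ge6/7$, because $Z_f$
is non-increasing.

Draw one fresh pool of samples of $A$, and let $\hat Q(h)$ be the corresponding empirical
average. For every pool, $\hat Q(h1)\le\hat Q(h0)$, and $\hat Q(h)=Q(h)$ when $k(h)=0$.
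Let $\eta=1/(126N)$. There are at most $N2^N$ pairs $(f,h)$. So with polynomially many
samples, $|\hat Q-Q|\le\eta$ holds for all of them with probability at least
$1-\gamma/2$. Assume that it does.

Define
\[
L(h)=\big(\hat Q(h)-2\eta k(h)\big)^+,\qquad
\bar L(h)=q_eL(h1)+(1-q_e)L(h0),
\]
where $e\ne f$ is the element following $h$. By convexity of the positive part,
\[
\bar L(h)\ge\big(Q(h)-\eta-2\eta(k(h)-1)\big)^+\ge L(h).
\]
Put $M_f(\emptyset)=L(\emptyset)$. For $\beta\in\{0,1\}$, put
\[
M_f(h\beta)=M_f(h)\,\frac{L(h\beta)}{\bar L(h)},
\]
or $0$ if $\bar L(h)=0$.

By induction, $0\le M_f\le L\le1$. In particular, $M_f(h)=0$ whenever $\bar L(h)=0$, so
(F1) holds in all cases. Property (F2) follows from $L(h1)\le L(h0)$. Property (F3)
follows from $M_f\le L$ at $k(h)=0$. Finally, $L(\emptyset)\ge6/7-3N\eta=5/6$, which is
(F4). Each $M_f(h)$ is a product of at most $N$ efficiently computable rationals. \qed

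\subsection{Proof of Lemma~\ref{lem:blocks}}

The numbers $R_e$ are non-increasing along $\cE_i$. We form the blocks from last to first
and number them afterwards. The last block consists of all $e$ with $R_e=0$, and we put
$\rho_J=0$. Given the blocks after $B_j$, let $\rho_j>0$ be the value of $R_e$ at the last
remaining element. Let $B_j$ consist of all remaining elements with $R_e\le2\rho_j$.

The last element of $B_j$ was not placed in $B_{j+1}$, so $\rho_j>2\rho_{j+1}$. Hence
$S_j=\rho_j-\rho_{j+1}>\rho_j/2$, and $R_e\le2\rho_j\le4S_j$ on $B_j$.

The first element of $B_j$ contributes at most $4\rho_j^2$ to the sum of second moments.
Every other element contributes at most $R_er_e\le2\rho_jr_e$, and the rents of these
elements total at most $2\rho_j-\rho_j=\rho_j$. So the sum is at most
$6\rho_j^2\le24S_j^2$. \qed

\subsection{Proof of Lemma~\ref{lem:valid}}

Assume inductively that the accounts lie in $[0,1]$. By \eqref{eq:modes},
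\[
x\le\tfrac1{33}\,w(1-w)M.
\]
Since $0\le c\le r$, the numerator of $\pi$ lies in $[0,wMr]$. Its denominator is at least
$r$, because
\[
r-\E[(d-\Delta)^+]=\E[\min\{d,\Delta\}]\le\Delta\Pr[v_e>\tau]\le q\Delta.
\]
Thus $0\le\pi\le wM$, and $p\ge1-w-x\ge\frac{32}{33}(1-w)$.

Suppose that an update is made. Then $x>0$, so $\lambda>0$ and $p>0$. Both $\xi$ and
$\bar\xi$ lie in $[0,2R]\subseteq[0,8S]$. Therefore
\[
|\delta|\le\frac{8\,g(w)\,g(w')}{132\,p}\le\frac{w\,g(w')}4\le w'(1-w').
\]
So $w'+\delta\in[0,1]$, and rounding keeps it there.

For feasibility, order the selected elements by stage and then by buyer. If $e$ is
selected, then $x+\pi>0$, so $M_e(h)>0$. By (F3), $Z_e(X)=1$, where $X$ is the set of
elements with bit $1$ in its owner's transcript $h$.

Every selected element $f$ that precedes $e$ belongs to $X$. Indeed, if $f$ has the same
owner, its appended bit was $1$. If $f$ has another owner, its bit is $a_f$, and selection
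in either mode implies $a_f=1$. Since $Z_e$ is non-increasing, Lemma~\ref{lem:ocrs}(a)
applies.

Finally, a truthful buyer is served only when $v_e\ge\tau$. He then pays either $\tau$ or
$\tau+\min\{d,R\}$, and both amounts lie in $[0,v_e]$. \qed

\subsection{Proof of Lemma~\ref{lem:stable}}

\emph{Forecasts.} Fix a buyer and one of his elements $f$, and follow $M_f$ along his
transcript. At another buyer's element $e$, the appended bit is an independent
$\mathrm{Bernoulli}(q_e)$ variable. The same is true at his own element $e$ in the sale and
adjustment modes. In the option mode, the bit is $1$ with probability
$\Pr[d>\Delta]\le q_e$. By (F1) and (F2), $M_f$ is therefore a submartingale, and (F4) gives
the first claim.

Consecutive terms $m,m'$ of a non-negative submartingale satisfy
$\E[(m'-m)^2]\le\E[m'^2]-\E[m^2]$. So the expected squared increments of $M_f$ sum to at
most $1-(5/6)^2<1/3$.

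For $e\prec f$, let $D_{e,f}=M_f(h0)-M_f(h1)$, where $h$ is the transcript just before $e$.
The sale and adjustment modes have total probability $1-\pi\ge1-w$. So the conditional
expected squared increment at $e$ is at least $(1-w)q_e(1-q_e)D_{e,f}^2$. Consequently, for
every block $B_j$,
\begin{equation}\label{eq:qv}
\sum_{e\in B_j,\ e\prec f}\E\big[(1-w_j)\,q_e(1-q_e)D_{e,f}^2\big]\le\frac13.
\end{equation}

\emph{Accounts.} The account $w_1$ never changes. For $j<J$, the account $w_{j+1}$ changes
only at elements of $B_j$. It is a martingale, because $\xi$ has conditional mean $\bar\xi$,
the mode is independent of $\xi$, and rounding is unbiased.

Consider $e\in B_j$, and condition on the past. If $x=0$, the account does not change.
Otherwise, the change before rounding has second moment
\[
\frac{x^2\Var(\xi)}{p\lambda^2S^2}\le\frac{g(w)^2\Var(\xi)}{132^2\,pS^2}
\le\frac{w^2(1-w)\Var(\xi)}{1056\,S^2},
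\]
where we used $p\ge\frac{32}{33}(1-w)$. Under truth-telling, $\xi=a\Delta+\min\{d,R\}$, so
\[
\Var(\xi)\le2q(1-q)\Delta^2+2\E[\min\{d,R\}^2].
\]
Since $w^2(1-w)\le\min\{1-w,\frac4{27}\}$, the second moment is at most
\begin{equation}\label{eq:step}
\frac{(1-w)\,q(1-q)\Delta^2+\frac4{27}\E[\min\{d,R\}^2]}{528\,S^2}.
\end{equation}

The accounts are at most $1$, so $\Delta\le\sum_{f\succ e}r_fD_{e,f}$. By the Cauchy--Schwarz
inequality and Lemma~\ref{lem:blocks},
\[
\Delta^2\le4S\sum_{f\succ e}r_fD_{e,f}^2.
\]
The elements after the first element of $B_j$ have total rent at most $4S$. By \eqref{eq:qv},
the first terms in the numerator of \eqref{eq:step} therefore sum over $e\in B_j$ to at most
$16S^2/3$ in expectation. By Lemma~\ref{lem:blocks}, the second terms sum to at most $32S^2/9$.

Each rounding adds at most $1/(1024N^2)$ to the second moment, and there are at most $N$
roundings. Martingale increments are orthogonal, so at every point
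\[
\E\big[(w_{j+1}-\tfrac12)^2\big]\le\frac{16/3+32/9}{528}+\frac1{1024}
<\frac{11}{528}=\frac1{48}.
\]
This proves the second claim. \qed

\end{document}
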